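\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\begin{document}

\title{\bf Orientation locking and absolute pattern selection in a type-II optical parametric oscillator with polarization coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polarization coupling in a type-II optical parametric oscillator produces two concentric rings of critical modes. Their competition has been described by keeping one standing wave on each ring. We keep any number of waves, with arbitrary directions and phases, and find the absolute minimum of the potential of the resulting amplitude equations. The solution holds for every ratio of the two wavenumbers and every nonnegative pump detuning. The two-wave state is never the minimum. Whenever both wavelengths are present, the minimum consists of one wave on the inner ring and two on the outer ring, locked to it in direction and phase. We obtain the complete phase diagram, which has four phases. The pump interval with stable single-wavelength stripes is half as wide as previously predicted. For symmetric coefficients we also prove that the locked pattern gives a stable stationary solution of the full mean field equations in periodic cells.
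\end{abstract}

\section{INTRODUCTION}

An isotropic system at the onset of a pattern forming instability has a whole ring of critical modes, and the nonlinearity decides which of them survive \cite{CH}. Optical parametric oscillators (OPOs) are a standard setting for this problem. For negative signal detuning a degenerate OPO forms stripes \cite{Oppo}, while a type-II OPO forms traveling waves \cite{Longhi,Santa}. An intracavity wave plate couples the two polarizations of a type-II OPO and can lock their phases \cite{Mason,Bloch}.

Iz\'us, San Miguel and Walgraef \cite{ISW} showed that this coupling splits the critical ring into two rings of radii $q_1<q_2$, one for each circular polarization. They derived amplitude equations for one standing wave on each ring. These equations predict a crossover from single-wavelength stripes to a superposition of two standing waves whose relative orientation is free. They cannot decide which pattern is preferred when all directions are available, because two rings admit continuous families of four-wave resonances.

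The same difficulty appears in other systems with two critical wavenumbers. It is usually handled by fixing a set of modes, as for Kerr cavities \cite{Hoyuelos} and coupled Swift--Hohenberg equations \cite{Straka}, or by comparing a finite list of candidates, as for soft quasicrystals \cite{LP,Savitz,Wang}. We know of no determination of the absolute minimum for the OPO.

In this paper we minimize the potential over all superpositions of modes of both rings. The minimum with two wavelengths contains exactly three standing waves. The inner wave prints a grating of wavenumber $2q_1$ on the pump, and two outer waves arrange themselves so as to cancel part of it. The locking of two oblique waves to an {\it imposed} grating is known from spatially forced systems \cite{Manor,Mau}, and we borrow from that work the names rectangular and oblique. Here the grating is generated by the system itself. The main task is to prove that no other structure, periodic or quasiperiodic, has a lower potential.

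Section II presents the mean field equations. Section III identifies the critical modes and their amplitude equations. Section IV describes the selected patterns, and Section V proves that they are the absolute minima. Section VI gives our conclusions. The appendices contain three lemmas and the passage to exact solutions.

\section{MEAN FIELD EQUATIONS}

We use the model of Ref.~\cite{ISW} for the signal $A_x$, the idler $A_y$ and the pump components $B_{x,y}$:
\begin{equation}
\begin{aligned}
\partial_tB_x&=\gamma_x'[-(1+i\Theta')B_x+2iK_0A_xA_y+E_0+c'B_y],\\
\partial_tB_y&=\gamma_y'[-(1+i\Theta')B_y-c'^*B_x],\\
\partial_tA_x&=\gamma_x[-(1+i\Theta_x)A_x+iK_0A_y^*B_x+cA_y],\\
\partial_tA_y&=\gamma_y[-(1+i\Theta_y)A_y+iK_0A_x^*B_x-cA_x].
\end{aligned}\label{mf}
\end{equation}
The operators $\Theta_{x,y}=\Delta_{x,y}-\alpha_{x,y}\nabla^2$ and $\Theta'=\Delta'-\alpha'\nabla^2$ contain detuning and diffraction. We take $\Theta'$ to be the same for both pump components, and we identify $-\nabla^2$ with $k^2$. Write $\Theta_{x,y}=\Delta+\alpha k^2\pm\delta(k)$, so that $\delta$ measures the asymmetry between signal and idler. Throughout we assume
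\begin{equation}
0<c<-\Delta,\qquad \alpha>0,\qquad \alpha'\ge0,\qquad \Delta'\ge0,\qquad |c'|^2\le1/3 .\label{range}
\end{equation}
The first condition is the one for two rings to exist.

Let $F$ be the value of $K_0B_x$ in the off state $A_x=A_y=0$. A choice of phases makes it positive. Following Ref.~\cite{ISW} we pass to circular components,
$$a_1=-iK_0(A_x+iA_y)/\sqrt2,\qquad a_2=K_0(A_x-iA_y)/\sqrt2,\qquad b=K_0B_x-F .$$
With $1/\gamma\pm\nu=1/\gamma_{x,y}$ they obey
\begin{equation}
\begin{aligned}
\gamma^{-1}\partial_ta_1-i\nu\,\partial_ta_2&=-(1+iL_1)a_1+(F+b)a_1^*-\delta a_2,\\
\gamma^{-1}\partial_ta_2+i\nu\,\partial_ta_1&=-(1+iL_2)a_2+(F+b)a_2^*+\delta a_1,
\end{aligned}\label{circ}
\end{equation}
where $L_j=\alpha(k^2-q_j^2)$ and $q_{1,2}^2=(-\Delta\mp c)/\alpha$. The source term of $b$ is $2iK_0^2A_xA_y=-(a_1^2+a_2^2)$. Thus the system behaves as two degenerate oscillators that deplete a common pump.

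\section{CRITICAL MODES AND AMPLITUDE EQUATIONS}

\subsection{Threshold analysis}

For $\delta=0$ the threshold is $F=1$. There the linearized equations dissipate the integral of $|A_x|^2/\gamma_x+|A_y|^2/\gamma_y$ at a rate proportional to the integral of $({\rm Im}\,a_1)^2+({\rm Im}\,a_2)^2$. The neutral modes are therefore the real fields with $L_ja_j=0$.

We expand with $a_j=O(\epsilon)$, $\delta(q_j)=O(\epsilon)$, $F-1=O(\epsilon^2)$ and $\partial_t=O(\epsilon^2)$. At second order the inner ring drives a component of $a_2$ that satisfies $(1+iL_2)a_2-a_2^*=\delta a_1$ with $L_2=-2c$. Its real part is $\delta a_1/2c^2$. The outer ring drives $a_1$ in the same way. Feeding these terms back into Eqs.~(\ref{circ}) gives the linear gains
\begin{equation}
\lambda_j=F-F_j,\qquad F_j=1+\delta(q_j)^2/2c^2 .
\end{equation}

\subsection{Amplitude equations}

The pump equations give ${\rm Re}\,b=-G\,(a_1^2+a_2^2)$ at second order, with the Fourier multiplier
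\begin{equation}
G(k)=\frac12\sum_\pm\frac1{1+(\Delta'+\alpha'k^2\pm|c'|)^2}.
\end{equation}
Put $\eta(k)=G(k)/2G(0)$, and write the leading order fields as $(a_1,a_2)=(u,v)/\sqrt{G(0)}$. The solvability condition at third order is the real part of Eqs.~(\ref{circ}) on the critical rings:
\begin{equation}
\gamma^{-1}\partial_tu=\lambda_1u-2\Pi_1[u\,\eta\rho],\qquad
\gamma^{-1}\partial_tv=\lambda_2v-2\Pi_2[v\,\eta\rho],\qquad \rho=u^2+v^2 .\label{amp}
\end{equation}
Here $\Pi_j$ projects on the ring of radius $q_j$. These equations are a gradient flow of
\begin{equation}
\Phi=-\lambda_1\langle u^2\rangle-\lambda_2\langle v^2\rangle+\langle\rho\,\eta\rho\rangle ,
\end{equation}
where brackets denote the spatial mean.

We shall use only the following property of the kernel:
\begin{equation}
\eta>0,\qquad \eta(k)\ \text{is nonincreasing},\qquad k^4\eta(k)\ \text{is nondecreasing}.\label{hyp}
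\end{equation}
To check it, set $z=(\Delta'+\alpha'k^2)^2$ and $z_0=1+|c'|^2$. Then
$$\frac1G=z_0+z-\frac{4|c'|^2z}{z_0+z},\qquad \frac1{zG}=1+\frac{z_0}z-\frac{4|c'|^2}{z_0+z}.$$
By (\ref{range}), $4|c'|^2\le z_0$, so the first function increases with $z$ and the second decreases. Both $z$ and $k^4/z$ are nondecreasing in $k$, and (\ref{hyp}) follows.

A general critical pattern is
\begin{equation}
u=\sum_i\sqrt{2x_i}\cos({\bf k}_i\cdot{\bf r}+\varphi_i),\qquad
v=\sum_m\sqrt{2y_m}\cos({\bf l}_m\cdot{\bf r}+\psi_m),
\end{equation}
with $|{\bf k}_i|=q_1$, $|{\bf l}_m|=q_2$, and no two parallel vectors on the same ring. The number of waves is arbitrary, and an absent wave has intensity zero. We define
$$X=\sum_ix_i,\quad Y=\sum_my_m,\quad Z=\sum_{i<j}x_ix_j,\quad W=\sum_{m<n}y_my_n .$$
Let $D_{\bf K}$ be the amplitude of the cosine harmonic of $\rho$ with wavevector ${\bf K}\ne0$. We always identify ${\bf K}$ with $-{\bf K}$ and write $K=|{\bf K}|$. Then
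\begin{equation}
\Phi=-\lambda_1X-\lambda_2Y+\tfrac12(X+Y)^2+\tfrac12H,\qquad H=\sum_{\bf K}\eta(K)D_{\bf K}^2 .\label{Phi}
\end{equation}
The relevant constants are
$$p=\sqrt{q_2^2-q_1^2},\quad \eta_1=\eta(2q_1),\quad\eta_2=\eta(2q_2),\quad\eta_p=\eta(2p),\quad J=\eta_p-\eta_2/2>0 .$$
With one wave on each ring, $H=\eta_1X^2+\eta_2Y^2$. This is the case treated in Ref.~\cite{ISW}.

\section{TRANSVERSE INTENSITY PATTERNS}

Our main result is the exact minimum of $H$ at given intensities of the two rings.

\medskip\noindent{\bf Theorem 1.} {\it Assume (\ref{hyp}) and $0<q_1<q_2$. There is $\kappa>0$ such that every pattern satisfies
\begin{equation}
H\ge h(X,Y)+\kappa Z,\qquad h(X,Y)=\eta_2Y^2+\min_{0\le P\le Y}\big[JP^2+\eta_1(X-P)^2\big].\label{main}
\end{equation}
If $X,Y>0$, then $H=h$ exactly when, up to a translation, rotation or reflection of the plane ${\bf r}=(r_1,r_2)$,
\begin{equation}
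\begin{aligned}
u&=\sqrt{2X}\,\sin q_1r_1,\\
v&=\sqrt{2y_+}\,\sin(q_1r_1+pr_2)-\sqrt{2y_-}\,\sin(q_1r_1-pr_2),
\end{aligned}\label{locked}
\end{equation}
where
$$y_++y_-=Y,\qquad 2\sqrt{y_+y_-}=P_*\equiv\min\Big(Y,\frac{\eta_1X}{\eta_1+J}\Big).$$
If just one ring is occupied, $H=h$ exactly for a single standing wave.}
\medskip

The outer waves in (\ref{locked}) make the angles $\pm\arccos(q_1/q_2)$ with the inner wave. Their beat reduces the harmonic $2q_1$ of $\rho$ from $X$ to $X-P_*$. We call the pattern {\it rectangular} if $y_+=y_-$ and {\it oblique} otherwise. Since $P_*>0$, a state with one wave on each ring is never a minimum.

By Theorem 1, minimizing $\Phi$ amounts to minimizing
\begin{equation}
-\lambda_1X-\lambda_2Y+\tfrac12\big[(X+Y)^2+\eta_2Y^2+JP^2+\eta_1(X-P)^2\big]\label{quad}
\end{equation}
over $X\ge0$ and $0\le P\le Y$. This function is strictly convex, so its minimum is unique. Let $\lambda_1>0$, and define $\Lambda=\lambda_2/\lambda_1$, $\eta_*=\eta_1J/(\eta_1+J)$ and
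\begin{equation}
\Lambda_1=\frac{1-\eta_1}{1+\eta_1},\qquad
\Lambda_2=\frac{2\eta_1+J+\eta_1\eta_2}{2\eta_1+J+\eta_1J},\qquad \Lambda_3=1+\eta_2 .
\end{equation}
The absolute minimum of $\Phi$, unique up to motions of the plane, is then the following.

\begin{enumerate}
\item For $\Lambda\le\Lambda_1$, inner stripes with $X=\lambda_1/(1+\eta_1)$.
\item For $\Lambda_1<\Lambda\le\Lambda_2$, the rectangular pattern, with
$$(1+\eta_1)X+(1-\eta_1)Y=\lambda_1,\qquad(1-\eta_1)X+(1+\eta_1+\eta_2+J)Y=\lambda_2 .$$
\item For $\Lambda_2<\Lambda<\Lambda_3$, the oblique pattern, with
$$(1+\eta_*)X+Y=\lambda_1,\qquad X+(1+\eta_2)Y=\lambda_2 .$$
\item For $\Lambda\ge\Lambda_3$, outer stripes with $Y=\lambda_2/(1+\eta_2)$. These are also the minimum when $\lambda_1\le0<\lambda_2$.
\end{enumerate}

The two linear systems are the stationarity conditions of (\ref{quad}) for $P=Y$ and for $P<Y$. In both, $\Lambda$ increases with $Y/X$. The three boundaries correspond to $Y/X=0$, $\eta_1/(\eta_1+J)$ and $\infty$.

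\subsection{Symmetric coefficients}

For $\delta=0$ we have $\Lambda=1$, which always lies between $\Lambda_1$ and $\Lambda_3$. The locked pattern is therefore selected from threshold on. It is rectangular if $\eta_p\le3\eta_2/2$ and oblique otherwise. In this case the result carries over to the original equations, as shown in Appendix B.

\medskip\noindent{\bf Theorem 2.} {\it Assume (\ref{range}), $\delta=0$, $\gamma_x=\gamma_y$ and $\eta_p\ne3\eta_2/2$. Fix any periodic cell whose reciprocal lattice contains $(q_1,0)$ and $(0,p)$. For sufficiently small $F-1>0$, Eqs.~(\ref{mf}) have a stationary solution with $(a_1,a_2)=(u,v)/\sqrt{G(0)}+O(F-1)$, where $(u,v)$ is the minimizing pattern (\ref{locked}). Up to translations, it is asymptotically stable in the Sobolev space $H^2$ of the cell.}
\medskip

As an example take the values used in Ref.~\cite{ISW}: $\Delta=-0.8$, $c=0.4$, $\alpha=0.25$, $\alpha'=0.125$ and $\Delta'=0$. We neglect their small $c'$. The formulas give $\eta_1=0.305$, $\eta_2=0.074$ and $\eta_p=0.140$. The minimum is oblique, with a locking angle of $54.7^\circ$ and $y_-/y_+=0.18$. The intensity ratio of the two circular polarizations is $X/Y=\eta_2/\eta_*=0.96$. The two-wave state would give $\eta_2/\eta_1=0.24$.

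\subsection{Nonsymmetric coefficients}

If $F_1<F_2$, inner stripes appear first, and $\Lambda$ grows towards 1 with the pump. The equations of Ref.~\cite{ISW} make these stripes stable up to $\Lambda=1/(1+\eta_1)$. In Eqs.~(\ref{amp}), however, the perturbation $v\propto\cos q_1r_1\,\sin pr_2$ of the stripes grows at the rate $\gamma[\lambda_2-(1-\eta_1)X]$. This rate is positive as soon as $\Lambda>\Lambda_1$. Below $\Lambda_1$ the stripes are the absolute minimum, so $\Lambda_1$ is their exact stability limit in Eqs.~(\ref{amp}). In terms of the pump, the stripes are stable for
\begin{equation}
0<F-F_1<\frac{1+\eta_1}{2\eta_1}\,(F_2-F_1).
\end{equation}
This interval is exactly half of the one given by the two-wave equations. In the example above, the limit moves from $\Lambda=0.77$ to $\Lambda=0.53$.

\section{MINIMUM OF THE POTENTIAL}

We now prove Theorem 1. A nonzero vector is a sum of two vectors of a given ring in at most one way. This classical fact \cite{Zygmund} means that each harmonic of $u^2$ has a single origin. Its amplitude $U_{\bf K}$ is $x_i$ at ${\bf K}=2{\bf k}_i$, and $2\sqrt{x_ix_j}$ at each of the two {\it diagonals} ${\bf K}={\bf k}_i\pm{\bf k}_j$. The squared lengths of these diagonals add up to $4q_1^2$. The amplitudes $V_{\bf K}$ of $v^2$ are described in the same way, with $4q_2^2$. For any phases,
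$$D_{\bf K}\ge|U_{\bf K}-V_{\bf K}| .$$

Each inner wave $i$ has one {\it resonant pair} of outer directions with a diagonal equal to $2{\bf k}_i$. The other diagonal of this pair is perpendicular to ${\bf k}_i$ and has length $2p$. We write $P_i=V_{2{\bf k}_i}$, so that $P_i\le Y$. We also write $W_i=W-P_i^2/4$ for the sum $W$ with this pair removed. The index $0$ denotes a strongest inner wave.

\subsection{A single inner wave}

If $Y=0$, monotonicity of $\eta$ gives $H\ge\eta_1(X^2+6Z)$. If $X=0$, it gives $H\ge\eta_2(Y^2+6W)$. Equality holds for a single wave, which settles these cases. From now on $X,Y>0$.

Suppose that $Z=0$. Then $u^2$ has just one harmonic. Let $\chi$ be the deviation from antiphase of $u^2$ and $v^2$ at that harmonic. Using $\sum y_m^2=Y^2-2W$ we find
\begin{equation}
H\ge\eta_2Y^2+JP_0^2+\eta_1(X-P_0)^2+2\eta_1XP_0(1-\cos\chi)+6\eta_2W_0 ,\label{single}
\end{equation}
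with equality if $W_0=0$. Hence $H=h$ exactly when $P_0=P_*$, $\chi=0$ and $W_0=0$. A translation fixes the two remaining phases and gives (\ref{locked}).

It remains to prove inequality (\ref{main}). We set $s=p^2/q_1^2$ and distinguish two ranges of the coupling. In both we use the function
$$\omega(a,b)=\frac{ab}{a+b}=\min_t\,[a(1-t)^2+bt^2],\qquad a,b\ge0,$$
with $\omega(0,0)=0$.

\subsection{Strong coupling: $s>1$, or $c>|\Delta|/3$}

In this range an outer pair has at most one diagonal with $K\le2q_1$. For such $K$ define
$$J(K)=\eta\Big(\sqrt{4q_2^2-K^2}\Big)-\frac{\eta_2}2\ \ge\ \frac{\eta_2}2 .$$
In particular $J(2q_1)=J$. Keeping the contribution of the long diagonal of each such pair, we obtain
\begin{equation}
H-\eta_2Y^2\ge\sum_{K\le2q_1}\big[\eta_1(U_{\bf K}-V_{\bf K})^2+J(K)V_{\bf K}^2\big].\label{strong}
\end{equation}

Let $\phi(z)=\omega(\eta_1,z)$. This function is increasing, strictly concave and subadditive. Choose $d\ge0$ with $P_*=\eta_1X/(\eta_1+J+d)$. Either $d=0$ or $P_*=Y$, and therefore
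$$h=\eta_2Y^2+\phi(J+d)X^2-dY^2 .$$
Since $\sum y_m^2\ge P_0^2/2$, we also have
$$Y^2\ge P_0^2+\frac12\sum_{K\le2q_1,\ {\bf K}\ne2{\bf k}_0}V_{\bf K}^2 .$$
Add $d$ times this inequality to (\ref{strong}) and minimize over each $V_{\bf K}$. With $K_\pm=|{\bf k}_i\pm{\bf k}_j|$ the result is
\begin{equation}
\begin{aligned}
H-\eta_2Y^2+dY^2\ge{}&\phi(J+d)x_0^2+\phi(J+d/2)\sum_{i\ne0}x_i^2\\
&+4\sum_{i<j}x_ix_j\sum_\pm\phi\big(J(K_\pm)+d/2\big).
\end{aligned}
\end{equation}

One of $K_\pm^2$ is at least $2q_1^2$. For $s>1$, property (\ref{hyp}) gives $\eta_2\ge\eta_p/4$ and
$$J(K_+)+J(K_-)\ge\eta\Big(\sqrt{4q_2^2-2q_1^2}\Big)\ge\tfrac49\eta_p>\tfrac7{16}\eta_p\ge J/2 .$$
By subadditivity the sum over $\pm$ is at least $\phi(J/2+d)$. Since $\sum_{i\ne0}x_i^2\le Z$, we conclude that
$$H-h\ge\big[4\phi(J/2+d)-3\phi(J+d)+\phi(J+d/2)\big]Z .$$
Strict concavity gives $2\phi(J/2+d)>\phi(J+d)+\phi(d)$. Subadditivity then shows that the bracket exceeds $\phi(d)\ge0$. The bracket is continuous in $d$ and tends to $2\eta_1$ as $d\to\infty$. It therefore has a positive lower bound, which proves (\ref{main}).

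\subsection{Weak coupling: $s\le1$, or $c\le|\Delta|/3$}

Now both diagonals of an outer pair can be cancelled by inner pairs, and long chains of cancellations become possible. A harmonic by harmonic estimate is no longer sufficient. We use instead the way in which different resonances share their waves.

A {\it quartet} is a harmonic with $K<2q_1$ that is a diagonal of both an inner pair $\{i,j\}$ and an outer pair $\{m,n\}$. Define
$$N=\sum_{\rm quartets}\sqrt{x_ix_jy_my_n}.$$
For $s<1$, let $i_\pm$ be the two inner directions at the angles $\pm\arcsin\sqrt s$ from ${\bf k}_i$, and put $Q_i=2\sqrt{x_{i_-}x_{i_+}}$. This is the amplitude of $u^2$ at the second diagonal of the resonant pair of $i$. For $s=1$ put $Q_i=0$. The following three lemmas are proved in Appendix A.

\medskip\noindent{\bf Lemma 1.} {\it For a fixed outer wave $m$, draw one edge $\{i,j\}$ for each quartet containing $m$. The resulting graph is a disjoint union of simple paths. For a fixed inner wave $i$, draw one edge $\{m,n\}$ for each quartet containing $i$, and one for the resonant pair of $i$. This graph is also a disjoint union of simple paths.}

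\medskip\noindent{\bf Lemma 2.} {\it For nonnegative weights $x_i$ on a disjoint union of paths, $X\sum_{\rm edges}\omega(x_i,x_j)\le CZ$ with $C=8/7$.}

\medskip\noindent{\bf Lemma 3.} {\it The sum $M=\sum_ix_i(2Q_i-3Q_i^2/2X)$ satisfies $M\le\frac83Z$. If $s\ne\frac12,\frac34$, then $M\le2Z$.}
\medskip

Introduce the parameters
$$g=\frac{\eta_2}{\eta_1}\le1,\qquad\Gamma=\frac{\eta_p}{\eta_1}-1\ge0,\qquad\beta=2-\frac g2\ge\frac32,\qquad\theta=\frac\Gamma{\beta+\Gamma}.$$
Monotonicity of $\eta$ gives
$$\frac H{\eta_1}\ge\sum_{K\le2q_1}(U_{\bf K}-V_{\bf K})^2+g\sum_{K>2q_1}V_{\bf K}^2+\Gamma\sum_{K=2p}(U_{\bf K}-V_{\bf K})^2 .$$
Expand the first sum. Its terms $U_{\bf K}^2$ add up to $X^2+6Z$, and its cross terms add up to $-8N-2\sum x_iP_i$.

Every outer pair has a diagonal with $K\le\sqrt2q_2\le2q_1$, and a resonant pair has two diagonals with $K\le2q_1$. For each $i$, the terms $V_{\bf K}^2$ of the first two sums therefore add up to at least
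$$gY^2+(4+2g)W_i+\beta P_i^2 .$$
The third term is at least $\Gamma(P_i-Q_i)^2$. We average these two bounds over $i$ with the weights $x_i/X$:
\begin{equation}
\begin{aligned}
\frac H{\eta_1}\ge{}&X^2+6Z+gY^2-8N+(4+2g)\sum_i\frac{x_i}XW_i\\
&+\sum_i\frac{x_i}X\big[\beta P_i^2-2XP_i+\Gamma(P_i-Q_i)^2\big].
\end{aligned}\label{avg}
\end{equation}

We first bound $N$. For any $\mu>0$, the inequality of arithmetic and geometric means gives
$$8\sqrt{x_ix_jy_my_n}\le\mu\,\frac{y_m+y_n}Y\,X\omega(x_i,x_j)+\frac{16}\mu\,\frac{x_i+x_j}X\,Y\omega(y_m,y_n).$$
Sum this over all quartets. The first terms form an average, with weights $y_m/Y$, of sums over the graphs of the outer waves. By Lemmas 1 and 2 their total is at most $\mu CZ$.

The second terms form an average, with weights $x_i/X$, of sums over the graphs of the inner waves, in which the resonant edge is omitted. Contract that edge to one vertex carrying the sum of the two weights. The graph remains a union of paths, no remaining value of $\omega$ decreases, and $W$ becomes $W_i$. Lemma 2 bounds the total by $(16C/\mu)\sum x_iW_i/X$. Choosing $\mu=8C/(2+g)$ we obtain
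\begin{equation}
8N\le\frac{8C^2}{2+g}\,Z+(4+2g)\sum_i\frac{x_i}XW_i .\label{quartets}
\end{equation}

Next we treat the bracket in (\ref{avg}). With $\tilde P=P_i-\theta Q_i\le Y$, it equals
$$(\beta+\Gamma)\tilde P^2-2X\tilde P-\theta\,(2XQ_i-\beta Q_i^2).$$
The definition of $h$ can be written as
$$h/\eta_1=X^2+gY^2+\min_{P\le Y}\big[(\beta+\Gamma)P^2-2XP\big],$$
because negative values of $P$ do not lower the minimum. Combining these identities with (\ref{avg}) and (\ref{quartets}) gives
\begin{equation}
\frac{H-h}{\eta_1}\ge\Big(6-\frac{8C^2}{2+g}\Big)Z-\theta M .
\end{equation}

By Lemma 3 it is enough to show that
\begin{equation}
(6-C_1\theta)(2+g)>8C^2=\frac{512}{49}=10.448\ldots,\label{need}
\end{equation}
with $C_1=8/3$ for $s=\frac12,\frac34$ and $C_1=2$ otherwise. Property (\ref{hyp}) gives $g\ge(1+s)^{-2}$ and $1+\Gamma\le s^{-2}$. It follows that
$$g\ge\tfrac56(1-s),\qquad\theta\le\frac{2(1-s^2)}{2+s^2},\qquad 3-\theta\ge\frac{4+5s^2}{2+s^2}\ge2+s^2 .$$
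For $C_1=2$ the left side of (\ref{need}) is thus at least
$$\tfrac13(2+s^2)(17-5s)\ge\tfrac13(34-10s+12s^2)\ge\tfrac{383}{36}>10.6 .$$
The two exceptional values are checked directly.
\begin{itemize}
\item For $s=\frac34$ we have $\theta\le\frac{14}{41}$ and $g\ge\frac{16}{49}$, so the left side exceeds 11.
\item For $s=\frac12$ we have $\Gamma\le3$ and $g\ge\frac49$. If $g\ge\frac12$, then $\theta\le\frac23$ and the left side is at least $\frac{95}9>10.5$. If $g<\frac12$, then $\theta\le\frac{12}{19}$ and it is at least $\frac{1804}{171}>10.5$.
\end{itemize}
This completes the proof of Theorem 1.

\section{CONCLUSION}

We have found the absolute minimum of the two-ring potential of a type-II OPO with polarization coupling, with no restriction on the number or directions of the waves. As the gain of the outer ring increases, the minimum passes from inner stripes to a rectangular pattern, then to an oblique pattern, and finally to outer stripes. In the two mixed phases the far field has six spots, two on the inner ring and four on the outer ring. The locking angle $\arccos(q_1/q_2)$ can be tuned with the wave plate. The same resonance halves the pump interval of single-wavelength stripes.

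The minimization is exact for Eqs.~(\ref{amp}). For asymmetric coefficients these equations rest on the usual weakly nonlinear expansion, while for symmetric coefficients Theorem 2 supplies exact solutions. Its range of pump values may depend on the cell, and we make no claim about modulational stability in the infinite plane. Metastable states and long-lived domains, such as those seen in the finite-beam simulations of Ref.~\cite{ISW}, are not excluded. For negative pump detuning the kernel is no longer monotone, and the selection problem remains open.

\section*{APPENDIX A: Proofs of the lemmas}

\subsection*{Lemma 1}

Regard wavevectors as complex numbers. A resonance reads $k+k'=l+l'\ne0$, with $|k|=|k'|=q_1$ and $|l|=|l'|=q_2$. Both pairs are symmetric about their common sum, so $kk'/q_1^2=ll'/q_2^2$.

Fix $l=q_2$, and write $k=q_1e^{i\vartheta}$ and $k'=q_1e^{i\vartheta'}$. The resonance becomes $q_1(e^{i\vartheta}+e^{i\vartheta'})=q_2(1+e^{i(\vartheta+\vartheta')})$, that is,
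$$\tan\frac\vartheta2\,\tan\frac{\vartheta'}2=\varrho\equiv\frac{q_2-q_1}{q_2+q_1}\in(0,1).$$
The direction parallel to $l$ would force $k+k'=0$, so it does not occur. Every other direction has one representative with $\tan(\vartheta/2)=e^z$ and an opposite one with $\tan(\vartheta/2)=-e^{-z}$. We label it by the real number $z$.

The edges then satisfy $z+z'=\ln\varrho$ or $z+z'=-\ln\varrho$. The sign determines both representatives, and hence the quartet. So there are no multiple edges, and each vertex has at most one edge of each sign. A cycle would have to alternate the two signs. It would then translate $z$ by a nonzero multiple of $2\ln\varrho$, which is impossible.

If instead $k=q_1$ is fixed, the same calculation gives $\tan(\vartheta/2)\tan(\vartheta'/2)=-\varrho$ for the two outer vectors. The edges satisfy $z-z'=\pm\ln\varrho$, and again each edge determines its resonance. The case $k'=k$, which is the resonant pair, is included. This graph is also a union of paths.

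\subsection*{Lemma 2}

Normalize $X=1$ and join the paths into a single path $x_1,\dots,x_n$. This can only increase the sum $E=\sum_{\rm edges}\omega$. Add a zero weight at each end.

Let $\sigma_j=x_1+\dots+x_j$ and $f_j=f(1-2\sigma_j)$, where $f$ is a real parameter. The variational formula for $\omega$ gives
$$4\omega(x_j,x_{j+1})\le(1+f_j)^2x_j+(1-f_j)^2x_{j+1}.$$
Put $S=\sum x_j^2$ and $T=\sum x_j^3$. The trapezoidal rule for $\int_0^1(1-2\sigma)^2d\sigma$, with its exact error term, gives
$$\sum_jx_j(f_j^2+f_{j-1}^2)=\tfrac23f^2(1+2T).$$
Since $f_j-f_{j-1}=-2fx_j$, summation yields
$$E\le\tfrac12-fS+\tfrac16f^2(1+2T).$$
Minimize over $f$ and use $T\le w^3$, where $w=\sqrt S\le1$. The result is $2E\le1-3w^4/(1+2w^3)$. Because $2Z=1-w^2$,
$$2\Big(\frac87Z-E\Big)\ge\frac{(1-w)(16w^4-5w^3-7w^2+w+1)}{7(1+2w^3)}.$$
The quartic polynomial equals
$$\Big(4w^2-\frac58w-\frac{31}{32}\Big)^2+\frac{23}{64}w^2-\frac{27}{128}w+\frac{63}{1024}.$$
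The remaining quadratic has negative discriminant, so the polynomial is positive.

\subsection*{Lemma 3}

The case $s=1$ is trivial, so let $s<1$ and normalize $X=1$. Put $\xi=1-x_0$ and write $Z=x_0\xi+Z'$, where $Z'$ collects the pairs that do not contain wave $0$.

The function $2Q-3Q^2/2$ increases on $[0,2/3]$ and never exceeds $2/3$. If $\xi\ge1/2$, then $Z\ge(1-x_0)/2\ge1/4$, and hence $M\le2/3\le8Z/3$. If $\xi\le1/2$, we use $Q_0\le\xi$ to get
$$M\le x_0\big(2\xi-\tfrac32\xi^2\big)+\tfrac23\xi\le\tfrac83x_0\xi\le\tfrac83Z .$$
This proves the first bound.

Now let $s\ne\frac12,\frac34$. The rotation $i\mapsto i_+$ of directions then has order at least 5, or infinite order. Put $t^2=\sum_ix_{i_-}x_ix_{i_+}$, so that $\sum x_iQ_i^2=4t^2$. The Cauchy--Schwarz inequality gives
$$M\le4t-6t^2 .$$

Label the orbit of wave $0$ consecutively. The three triples that contain this wave contribute
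$$x_0\,(x_{-2}x_{-1}+x_{-1}x_1+x_1x_2)\le x_0(x_{-2}+x_1)(x_{-1}+x_2)\le x_0\xi^2/4$$
to $t^2$. The other triples contribute at most $\xi^3/6$. Hence $t\le\xi/2$.

Each of those other triples is also at most $x_0x_{i_-}x_{i_+}$. Because the order is at least 5, the pairs $\{i_-,i_+\}$ that arise are distinct from each other and from the three pairs displayed above. Hence $t^2\le x_0Z'$.

For $\xi\le1/2$ these two bounds give
$$M-2Z'\le4t-8t^2\le2\xi-2\xi^2=2x_0\xi .$$
For $\xi>1/2$ they give
$$M-2Z'\le4t-\Big(6+\frac2{x_0}\Big)t^2\le\frac{2x_0}{1+3x_0}\le2x_0\xi .$$
In both cases $M\le2Z$.

\section*{APPENDIX B: Exact stationary solutions}

We prove Theorem 2 with the center manifold theorem \cite{Chow,VI}, in the following form. Consider a semilinear equation with a smooth, parameter-dependent nonlinearity. Suppose that its linear semigroup has a finite-dimensional neutral part and decays exponentially on a complement. Then there is a locally invariant, locally exponentially attracting center manifold of any prescribed finite smoothness, which respects the isometric symmetries of the equation.

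In $H^2$ of the cell, the nonlinearity of Eqs.~(\ref{mf}) is a continuous polynomial, and $F-1$ enters through a bounded term. The linearized pump decays exponentially. At $F=1$, each Fourier component of $({\rm Re}\,a_j,{\rm Im}\,a_j)$ evolves with the matrix
$$\gamma\begin{pmatrix}0&L_j\\-L_j&-2\end{pmatrix},$$
whose eigenvalues are $\gamma\big(-1\pm\sqrt{1-L_j^2}\big)$. Only finitely many lattice vectors have $L_j=0$. On the others $|L_j|$ is bounded away from zero, and the eigenvectors become orthogonal as $|L_j|\to\infty$. The noncritical part therefore decays exponentially, uniformly in the wavevector.

The theorem thus applies, and the expansion of Section III computes the reduced vector field to cubic order. After rescaling amplitudes by $\sqrt{F-1}$ and time by $F-1$, this field is a $C^1$-small perturbation of Eqs.~(\ref{amp}) restricted to the lattice.

We next show that the Hessian of $\Phi$ at (\ref{locked}) vanishes only on translations. It is positive semidefinite, since the pattern is a minimum. Consider a null vector.
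\begin{itemize}
\item The term $\kappa Z$ in (\ref{main}) is quadratic in the amplitudes of additional inner waves, so the null vector contains none.
\item Inequality (\ref{single}) then applies. It excludes additional outer waves and changes of $\chi$.
\item Strict convexity of (\ref{quad}) excludes first order changes of $X$, $Y$ and $P$. In the oblique phase this fixes $y_\pm$.
\item In the rectangular phase, $\eta_p\ne3\eta_2/2$ means $\Lambda<\Lambda_2$. The derivative of (\ref{quad}) with respect to $P$ is then strictly negative. Since $Y-P$ is quadratic in $y_+-y_-$, the intensities $y_\pm$ are again fixed.
\end{itemize}
Only the two translation phases remain.

Finally, Eqs.~(\ref{mf}) preserve the subspace in which $A_{x,y}$ are odd and $B_{x,y}$ are even under ${\bf r}\to-{\bf r}$. This subspace contains the pattern (\ref{locked}) but not its translation modes. The implicit function theorem continues the pattern to an equilibrium on the center manifold for small $F-1>0$. The translates of this equilibrium form a two-dimensional torus of equilibria. All eigenvalues transverse to the torus keep negative real parts, so the torus is attracting within the center manifold. Since that manifold is itself attracting, Theorem 2 follows.

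\begin{thebibliography}{99}
\bibitem{CH} M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. {\bf 65}, 851 (1993).
\bibitem{Oppo} G.-L. Oppo, M. Brambilla and L. A. Lugiato, Phys. Rev. A {\bf 49}, 2028 (1994).
\bibitem{Longhi} S. Longhi, Phys. Rev. A {\bf 53}, 4488 (1996).
\bibitem{Santa} M. Santagiustina, E. Hern\'andez-Garc\'{\i}a, M. San Miguel, A. J. Scroggie and G.-L. Oppo, Phys. Rev. E {\bf 65}, 036610 (2002).
\bibitem{Mason} E. J. Mason and N. C. Wong, Opt. Lett. {\bf 23}, 1733 (1998).
\bibitem{Bloch} G. Iz\'us, M. San Miguel and M. Santagiustina, Phys. Rev. E {\bf 64}, 056231 (2001).
\bibitem{ISW} G. Iz\'us, M. San Miguel and D. Walgraef, Phys. Rev. E {\bf 66}, 036228 (2002); arXiv:nlin/0112005.
\bibitem{Hoyuelos} M. Hoyuelos, D. Walgraef, P. Colet and M. San Miguel, Phys. Rev. E {\bf 65}, 046620 (2002).
\bibitem{Straka} E. Str{\aa}ka, M. P. Holl, M. Sammalkorpi and M. P. Haataja, arXiv:2612.39393 (2026).
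\bibitem{LP} R. Lifshitz and D. M. Petrich, Phys. Rev. Lett. {\bf 79}, 1261 (1997).
\bibitem{Savitz} S. Savitz, M. Babadi and R. Lifshitz, IUCrJ {\bf 5}, 247 (2018).
\bibitem{Wang} X. Wang, A.-C. Shi and K. Jiang, arXiv:2612.30336 (2026).
\bibitem{Manor} R. Manor, A. Hagberg and E. Meron, Europhys. Lett. {\bf 83}, 10005 (2008).
\bibitem{Mau} Y. Mau, A. Hagberg and E. Meron, Phys. Rev. Lett. {\bf 109}, 034102 (2012).
\bibitem{Zygmund} A. Zygmund, Studia Math. {\bf 50}, 189 (1974).
\bibitem{Chow} S.-N. Chow and K. Lu, J. Differential Equations {\bf 74}, 285 (1988).
\bibitem{VI} A. Vanderbauwhede and G. Iooss, Dynamics Reported (New Series) {\bf 1}, 125 (1992).
\end{thebibliography}

\end{document}
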